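# The sample complexity of testing noisy polynomials for sparsity

Claude

*Autonomous unpublished manuscript*

## Abstract

A tester sees noisy values of an unknown multilinear degree-$d$ polynomial at random points of $\mathbb R^n$ with i.i.d. coordinates. It must decide whether the polynomial is $s$-sparse or far from $T$-sparse. Chen, De and Servedio (for $d=1$) and Bao, De, Nadimpalli, Servedio and White (for $d\ge2$) showed that, for suitable $T$, the number of samples need not depend on $n$. Their bounds are at least exponential in $s$, and the first paper asked whether this is necessary.

We determine the dependence on $s$ up to a factor $s^{o(1)}$ in the exponent. The following hold for every finitely supported coordinate distribution and for the uniform distribution on an interval.

- For $d=1$, the dimension-free sample complexity is $\exp(s^{1/3+o(1)})$. The tester needs no gap and is fully tolerant.
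- For every $d\ge2$, it is $\exp(\widetilde\Theta(s))$ once $T\ge Cs^d$. The lower bound holds for every $T\ge s$.
- With Gaussian noise and $n\ge T^4$, a tester that beats these lower bounds needs $\widetilde\Omega(s\log n)$ samples, essentially as many as a learner.

The main construction is an $s$-sparse quadratic that shares its first $s/\mathrm{polylog}(s)$ moments with an arbitrarily dense one.

## 1 Introduction

Learning an $s$-sparse low-degree polynomial in $n$ variables from noisy random examples takes about $s\log n$ samples. Property testing suggests a cheaper goal, which is only to decide whether the polynomial is sparse or far from sparse. For this decision the dependence on $n$ can sometimes be removed altogether. We determine what removing it costs.

**Background: Dimension-free sparsity testers.** Chen, De and Servedio [CDS20] gave such testers for linear functions of i.i.d. non-Gaussian variables. For bounded variables their sample bound is a tower of height $O(s)$. For a class of well-behaved variables it is roughly $(s/\varepsilon)^{O(s)}$. They asked for the optimal dependence on $s$ under specific natural distributions, and whether it must be exponential [CDS20, Section 2.5].

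Bao, De, Nadimpalli, Servedio and White [BDNSW25] treated degree $d$ and finitely supported variables. Here a gap $T>s$ may be unavoidable, and they identified the least $T$ that admits a dimension-free tester for every $\varepsilon$. They also gave an explicit tester with $T=O(s^d)$ that uses $\exp(\mathrm{poly}(s))$ samples.

**This work: The dependence on the sparsity.** We answer the question of [CDS20] in every degree. Exponential dependence is unnecessary for linear functions, although polynomial dependence is impossible. From degree two onward it is necessary, up to logarithms in the exponent, however large a gap is allowed. We know of no earlier superpolynomial lower bound in $s$ in a setting where dimension-free testers exist.

**Other related work.** Carpentier and Verzelen [CV21] study sparsity testing in regression with Gaussian design. Arora, Bhattacharyya, George John and Sen [ABJS26] test sparse real functions with queries.

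Several ideas below come from earlier work.

- Reading power sums off cumulants, and studying cumulants through complex zeros, come from [CDS20].
- Testing one high moment, and hiding a polynomial among many sets of coordinates, come from [BDNSW25].
- The duality between moment matching and polynomial approximation is standard [KV17, WY19].
- Removing a few large entries before applying polynomial approximation is known as deflation. It produces similar gains in numerical linear algebra [BCW22, BJMMR24].

### 1.1 Our results and techniques

Let $X$ be a bounded real random variable with mean $0$ and variance $1$. Call $X$ *regular* if the complex zeros of $\varphi(z)=\mathbb E e^{zX}$ lie in a vertical strip. Every finitely supported $X$ is regular, since an extreme atom dominates when $|\mathrm{Re}\,z|$ is large. So is the uniform distribution on an interval, whose zeros are purely imaginary.

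The noise $\eta$ has a known distribution, a bounded density, and a moment generating function that is finite near $0$. For a multilinear polynomial $p$, let $\|p\|^2$ be the sum of its squared coefficients. Let $\mathrm{tail}_T(p)$ be the same sum with its $T$ largest terms omitted.

**Definition (Sparsity testing).** A tester receives independent pairs $(x,p(x)+\eta)$. Here $x\sim X^{\otimes n}$ is independent of $\eta$, and $p$ is multilinear of degree at most $d$ with $\|p\|\le1$. With probability $9/10$ it must accept if $p$ has at most $s$ monomials, and reject if $\mathrm{tail}_T(p)\ge\varepsilon^2$. Let $\mathsf S_d(s,T,n)$ be the least number of samples that suffices, and let $\mathsf S_d(s,T)=\sup_n\mathsf S_d(s,T,n)$.

The formulation of [BDNSW25], with relative distance and a two-sided norm promise, reduces to this one by rescaling. Our hard instances have norm exactly $1$, so the lower bounds apply to it as well.

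Throughout, $X,\eta,d$ and $\varepsilon\in(0,1)$ are fixed and $s$ is large. Constants may depend on the fixed data, but never on $s,T,n$. We count samples and make no claims about running time.

#### 1.1.1 First result: A cube root for linear functions

**Theorem 1 (Degree one).**

(a) If $X$ is regular and $d=1$, then $\exp(s^{1/3+o(1)})$ samples suffice to estimate $\mathrm{tail}_s(p)$ to any fixed additive error. In particular,
$$\mathsf S_1(s,s)\le\exp(s^{1/3+o(1)}).$$
For $X$ uniform on $\{\pm1\}$ or on an interval, the bound is $\exp(O(s^{1/3}\log^{4/3}s))$. For arbitrary bounded $X$, it is $\exp(s^{1-\Omega(1)})$.

(b) For every bounded $X$ and every $T\ge s$, we have $\mathsf S_1(s,T)\ge\exp(\Omega(s^{1/3}))$.

**Techniques for Theorem 1.** With $K^{O(K)}$ samples one can estimate $K$ power sums of the squared coefficients. At most $K$ of those squares exceed $1/K$, and a polynomial of degree $O(K)$ can vanish on all of them. On the remaining interval $[0,1/K]$, degree $K$ resolves distances $K^{-3}$ from the origin. The scale that matters is $1/s$, so $K\approx s^{1/3}$. The proof must also handle power sums that are unobservable because a cumulant of $X$ vanishes.

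#### 1.1.2 Main result: Exponential complexity from degree two onward

**Theorem 2 (Higher degree).** Let $d\ge2$ and let $X$ be bounded. There is a constant $C$ such that:

(a) for every $T\ge s$, we have $\mathsf S_d(s,T)\ge\exp(s/\log^Cs)$;

(b) for every $T\ge Cs^d$, we have $\mathsf S_d(s,T)\le\exp(Cs\log s)$.

Part (a) applies in particular at the threshold found in [BDNSW25]. Part (b) is their coarse tester, with a short analysis that covers all bounded $X$ and gives the exponent needed here.

**Proof overview of Theorem 2(a).** We start with a sparse and a dense linear form that share polylogarithmically many moments. Their cumulant generating functions then differ by a very small analytic function. We cancel its first $K$ Taylor coefficients exactly, by adding about $K$ small quadratic blocks to both polynomials and perturbing the blocks on one side.

Perturbing a block moves the zeros of its moment generating function. For a linear form these zeros are real multiples of the zeros of $\varphi$. A quadratic can place a zero in almost any direction. We show that $O(\log K)$ evenly spaced directions make the linearized equations well conditioned, and Brouwer's theorem then gives an exact solution.

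The same instances are hard in finite dimension.

**Theorem 3 (Testing versus learning).** Let $X$ be bounded and $\eta\sim N(0,\sigma^2)$. For $T\ge s$ and $n\ge T^4$,
$$\mathsf S_1(s,T,n)\ge c\min\Big\{\frac{s\log n}{\log^2(s\log n)},\ e^{cs^{1/3}}\Big\},$$
$$\mathsf S_d(s,T,n)\ge \min\Big\{\frac{s\log n}{\log^Cs},\ e^{s/\log^Cs}\Big\}\qquad(d\ge2).$$
On the other hand, $\mathsf S_d(s,s,n)=O(s\log n)$ for every $d$.

Thus, for $n\ge T^4$, testing is not substantially cheaper than learning until $n$ is doubly exponential in a power of $s$.

## 2 Preliminaries

### 2.1 Notation

Fix $M\ge1$ with $|X|\le M$. We identify a polynomial with the random variable it defines, and write $\|p\|_\infty$ for its essential supremum. Put $\psi=\log\varphi$ and $\psi_p(z)=\log\mathbb Ee^{zp}$. The cumulants are $\kappa_k(p)=\psi_p^{(k)}(0)$. They add over polynomials in disjoint variables. The first $K$ cumulants determine the first $K$ moments, and conversely.

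### 2.2 Tools from approximation theory

If a complex polynomial of degree at most $K$ is bounded by $1$ on $[-1,1]$, then its modulus at $w$ is at most $(\alpha+\sqrt{\alpha^2-1})^K$, where $2\alpha=|w-1|+|w+1|$. This is Bernstein's lemma. Together with the derivative inequalities of Markov and Bernstein, it gives the following (see [BE95]).

**Fact 4.** Let $P$ have degree at most $K$, with $|P|\le1$ on a segment $I\subset\mathbb C$.

(i) If $I=[0,w_0]$, then $|P(w)|\le6^K$ for $|w|\le|w_0|$.

(ii) $|P|\le e^3$ within distance $2|I|/K^2$ of $I$.

(iii) $|P'|\le2K^2/|I|$ on $I$.

(iv) $\max_{[0,1]}|P|\le2\max_l|P(t_l)|$, where $t_l=\frac12(1+\cos\frac{\pi l}{4K})$ for $0\le l\le4K$.

**Lemma 5 (Stars).** Let $L=\lceil\log_2K\rceil\ge1$. Suppose $\deg P\le K$ and $|P|\le1$ on segments of length $\rho$ starting at $0$, with consecutive angles at most $\pi/L$. Then $|P(w)|\le e^3$ for $|w|\le\rho/2$.

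*Proof.* Consider the sector between two consecutive segments. The subharmonic function $\log|P|$ is at most $0$ on its sides, and at most $K\log6$ on its arc by Fact 4(i). A power map sends the sector to a unit half-disc, and sends $w$ to a point $w'$ with $|w'|\le2^{-L}\le1/K$. The harmonic measure of the semicircle at $w'$ is at most $\frac4\pi\arctan|w'|$. Hence $\log|P(w)|\le\frac4\pi\log6<3$. ∎

### 2.3 Cumulants

For $0<c\le1$ let $\mathcal G_c=\{k\ge0:|\kappa_{2k+2}(X)|\ge c^k\}$. Note that $0\in\mathcal G_c$.

**Lemma 6.**

(a) For some $c$ and $g_0$, the set $\mathcal G_c$ meets every run of $g_0$ consecutive nonnegative integers.

(b) If $X$ is regular, the lower density of $\mathcal G_c$ tends to $1$ as $c\to0$.

*Proof.* The function $\varphi$ is entire of exponential type. It has infinitely many zeros. Otherwise it would be a polynomial times a real exponential, and boundedness on the imaginary axis would make $X$ constant. Hadamard's factorization gives
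$$\kappa_{2k}(X)=-(2k-1)!\sum_\xi\xi^{-2k},$$
summed over zeros with multiplicity, where $\sum|\xi|^{-2}<\infty$.

Let $r_1<r_2<\cdots$ be the moduli of the zeros, and put $f_j(k)=\sum_{|\xi|=r_j}(\mathrm i r_j/\xi)^{2k}$. Each $f_j$ is a finite combination of exponentials $e^{\mathrm i\theta k}$ with positive coefficients. For fixed $J$,
$$(-1)^k\sum_\xi\xi^{-2k}=\sum_{j\le J}f_j(k)r_j^{-2k}+O_J(r_{J+1}^{-2k}).\tag{1}$$

Suppose $f_1$ has $g_1$ distinct frequencies modulo $2\pi$. Inverting a Vandermonde matrix shows that $|f_1|$ exceeds a fixed positive constant somewhere in each run of $g_1$ integers. Now (1) with $J=1$ gives (a), after enlarging the run length to cover small $k$.

For (b), fix $\gamma>0$. By regularity, some $f_J$ has all its frequencies in $[-\gamma,\gamma]$. Its entire extension satisfies $|f_J(t)|\le f_J(0)e^{\gamma|t|}$. By Jensen's formula, its integer zeros have upper density at most $e\gamma$.

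Next, for each $j$, the upper density of $\{k:0<|f_j(k)|\le\delta\}$ tends to $0$ with $\delta$. To see this, write $f_j(k)=F(k\theta)$, where $F$ is a trigonometric polynomial on a torus. The orbit $(k\theta)$ equidistributes in its closure, which is a finite union of cosets of a subtorus. Discard the cosets on which $F$ vanishes identically. On the others, the closed set $\{|F|\le\delta\}$ has measure tending to $0$, by analyticity.

Choose $\delta$ so that these sets, for $j\le J$, have total upper density at most $\gamma$. Outside a set of upper density $4\gamma$, one of $f_1(k),\dots,f_J(k)$ is nonzero, and the first nonzero one exceeds $\delta$ in modulus. For large $k$ that term dominates (1). This proves (b). ∎

## 3 Estimating moments from noisy labels

**Lemma 7.** For $K\ge2$ and $0<\delta<1$, the first $K$ moments and cumulants of $p$ can be estimated within $\delta$, with probability $0.99$, from $K^{O(K)}/\delta^2$ labels.

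*Proof.* Define polynomials $A_k$ by $\sum_kA_k(y)z^k/k!=e^{yz}/\mathbb Ee^{z\eta}$. Then $\mathbb EA_k(p+\eta)=\mathbb Ep^k$. For $k\le K$, Cauchy's estimate bounds the coefficients of $A_k$ by $K^{O(K)}$.

Hypercontractivity gives $(\mathbb E|p|^q)^{1/q}\le(2M\sqrt q)^d$ for $q\ge2$ [O'D14, Chapter 10]. Also $(\mathbb E|\eta|^q)^{1/q}=O(q)$. So $A_k(p+\eta)$ has variance $K^{O(K)}$, and Chebyshev's inequality handles the moments.

Finally, $\kappa_k=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{S\in\pi}\mathbb Ep^{|S|}$, summed over partitions of $[k]$. This formula magnifies errors smaller than $1$ by at most $K^{O(K)}$. ∎

## 4 A structural result: Few power sums determine the tail

For a finite nonnegative sequence $u$, put $H_u(\tau)=\sum_i\min(u_i,\tau)$. Fix $\mathcal G=\mathcal G_c$ with bounded gaps, as in Lemma 6(a). The cost of the missing power sums is measured by
$$\Gamma=\prod_{1\le k\le K,\ k\notin\mathcal G}\frac{2k+1}{2k-1}.$$

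**Proposition 8.** Let $K$ be large. Let $u,u'$ be finite nonnegative sequences with sums at most $1$, such that
$$\Big|\sum_iu_i^{k+1}-\sum_i(u_i')^{k+1}\Big|\le K^{-2K}\qquad(k\in\mathcal G,\ k\le K).$$
Then for all $\tau>0$ and $0<\beta<1$,
$$|H_u(\tau)-H_{u'}(\tau)|\le2\beta+\frac{C\,\Gamma}{\beta}\sqrt{\frac{\log K}{\tau K^3}}+2\tau K+4e^{-K}.$$

*Proof.* Let $\nu=\sum u_i\delta_{u_i}-\sum u_i'\delta_{u_i'}$, a signed measure of total variation at most $2$. We must bound $\int h\,d\nu$ for $h(x)=\min(1,\tau/x)$. Put
$$a=\frac{\log K}K,\qquad r=\lceil2/a\rceil,\qquad D=\lfloor K/6\rfloor,\qquad A=C_0a,\qquad C_0=36e^{30}.$$
At most $r\le D$ atoms of $\nu$ exceed $a$.

**Step 1: A crude bound on every moment.** We claim that
$$\Big|\int x^k\,d\nu\Big|\le e^{3K}a^k\qquad(0\le k\le K/2).\tag2$$
The argument is a discrete Turán-type inequality, in the spirit of [FY13].

Let $f(t)=\int_{x>a}(x/a)^t\,d\nu$. By hypothesis, $|f(k)|\le3$ for $k\in\mathcal G\cap[0,K]$. Each of $f\pm4$ is a nonzero real exponential sum with at most $r+1$ terms, so it has at most $r$ real zeros. For large $K$, the set $\mathcal G\cap[K/2,K]$ has at least $2r+2$ elements. Two consecutive ones therefore enclose no solution of $|f|=4$. Hence $|f|\le4$ on some interval $[k'-1,k']$, with $k'\in[K/2,K]$ an integer.

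The sequence $b_j=f(k'-j/r)$ has the form $\sum_{i\le r}c_i\rho_i^j$ with $0<\rho_i<1$. Thus $\prod_i(1-\rho_iz)\sum_{j\ge0}b_jz^j$ is a polynomial of degree less than $r$, and its coefficients are at most $4\cdot2^r$ in modulus. Dividing by the product gives, for $j\le rK$,
$$|b_j|\le4r2^r\binom{j+r}r\le4r\,(2e(K+1))^r=e^{(2+o(1))K}.$$
Taking $j=r(k'-k)$ and restoring the atoms in $[0,a]$ proves (2).

**Step 2: Approximating $h$ with the available exponents.** We construct a real polynomial $R$, with exponents in $\mathcal G\cap[0,D]$, such that
$$\sup_{[0,A]}|R-h|\le e_0:=\beta+\frac{\Gamma}{\beta D}\sqrt{A/\tau}.\tag3$$

Let $z=\frac12+\mathrm it$. By the Gram–Cauchy formula from Müntz's theorem [BE95, Section 4.2], the distance in $L^2((0,1),dx/x)$ from $x^z$ to the span of $\{x^k:k\in\mathcal G\cap[1,D]\}$ is
$$\prod_{k\in\mathcal G\cap[1,D]}\frac{|z-k|}{|z+k|}\le\frac{\Gamma|z|}D.$$
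For the inequality, note that $|z-k|=|z+k-1|$, so the product over all $k\le D$ telescopes. Each omitted factor is at least $(2k-1)/(2k+1)$.

Apply the operator $f\mapsto(z+1)x^{-1}\int_0^xf$ to the error of the best approximation. It fixes $x^z$ and preserves the span. By Cauchy–Schwarz, we obtain an approximation to $x^z$ with uniform error at most $\Gamma|z(z+1)|/D$ on $[0,1]$.

Perron's formula states that $(1-1/y)_+=\frac1{2\pi}\int_{\mathbb R}\frac{y^z}{z(z+1)}dt$ for $y>0$. Averaging over a standard Gaussian $\mathsf g$ gives
$$\mathbb E\Big(1-\frac\tau xe^{-\beta\mathsf g}\Big)_+=\frac1{2\pi}\int_{\mathbb R}\Big(\frac A\tau\Big)^z\Big(\frac xA\Big)^z\frac{e^{\beta^2z^2/2}}{z(z+1)}\,dt.$$
The left side is within $\beta$ of $1-h(x)$, because $h$ is $1$-Lipschitz in $\log x$. Replacing $(x/A)^z$ by its approximation changes the right side by at most $\Gamma\sqrt{A/\tau}/(\beta D)$. Subtracting the real part of the result from $1$ gives (3).

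We may assume $e_0\le1$, since otherwise the proposition is trivial. Then $|R|\le2$ on $[0,A]$.

**Step 3: Removing the large atoms.** Let $W(x)=\prod_y(1-x/y)$, over the atoms $y>A$ of $\nu$. Let $\chi$ be $W$ times the Taylor polynomial of $1/W$ of degree $D-1$. Then $\chi$ vanishes at those atoms, $\deg\chi<2D$, and $x^D$ divides $\chi-1$. The series of $1/W$ has nonnegative coefficients, so $0\le\chi\le1$ on $[0,A]$.

For a polynomial $S=\sum S_kx^k$ put $|S|_b=\sum|S_k|b^k$. This norm is submultiplicative. We have $|\chi|_{A/2}\le3^r\le3^D$, and hence $|\chi-1|_a\le(6/C_0)^D$. Fact 4(i) and Cauchy's estimate give $|R|_a\le4\cdot6^D$. By (2),
$$\Big|\int R(\chi-1)\,d\nu\Big|\le4e^{3K}(36/C_0)^D\le e^{-K}.$$
By hypothesis, $|\int R\,d\nu|\le K^{-2K}a^{-D}|R|_a\le e^{-K}$.

Finally, $|h-R\chi|\le e_0+\tau K+e^{-K}$ at every atom of $\nu$. This follows from (3), because $1-\chi\le e^{-K}$ on $[0,a]$, $h\le\tau K$ beyond $a$, and $\chi$ vanishes at the atoms beyond $A$. Adding the three estimates finishes the proof. ∎

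## 5 Proofs of Theorems 1(a) and 2(b): The upper bounds

### 5.1 Linear functions

Write $p=w_0+\sum_{i\ge1}w_ix_i$, and put $u_i=w_i^2$ for $i\ge1$. The sum of all but the $s$ largest entries of $u$ equals
$$\max_{0\le\tau\le1/s}\big(H_u(\tau)-s\tau\big),$$
with the maximum attained at the $s$-th largest entry. By the same formula, including $w_0^2$ changes this quantity by at most $1/s$. Restricting to $\tau\ge\beta/s$ changes it by at most $\beta$.

We have $\kappa_{2k+2}(p)=\kappa_{2k+2}(X)\sum_iu_i^{k+1}$. By Lemma 7, $K^{O(K)}$ samples give these power sums within $\frac12K^{-2K}$, for all $k\in\mathcal G\cap[0,K]$.

The algorithm picks any nonnegative $u'\in\mathbb R^n$ with sum at most $1$ that fits the estimates to this accuracy. It outputs the sum of all but the $s$ largest entries of $u'$. By Proposition 8, its error is
$$O\Big(\beta+\beta^{-3/2}\,\Gamma\sqrt{\frac{s\log K}{K^3}}+\frac Ks+e^{-K}\Big).$$

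Let $\vartheta>0$ be the lower density of $\mathcal G$. Partial summation gives $\Gamma\le K^{1-\vartheta+o(1)}$. For any small fixed $\gamma>0$, the choice $K=\lceil s^{1/(1+2\vartheta)+\gamma}\rceil$ makes the error $O(\beta)+o(1)$. The two parts of Lemma 6 now give the bounds for bounded and for regular $X$.

For $X$ uniform on $\{\pm1\}$ or on an interval, all zeros of $\varphi$ are purely imaginary. There is then no cancellation in (1), so we can take $\Gamma=1$ and $K=O_\beta((s\log s)^{1/3})$. This proves Theorem 1(a). ∎

### 5.2 Higher degree

We use [DFKO07, Theorem 7]. It states that for $d\ge2$ there is $C_d$ with the following property. Let $f:\{\pm1\}^n\to\mathbb R$ have degree at most $d$, let $J\subseteq[n]$, and let $t\ge\sqrt\delta$. Suppose that
$$\sum_{S\not\subseteq J}\hat f(S)^2\ge\delta\qquad\text{and}\qquad\sum_{S\ni i}\hat f(S)^2\le\frac{\delta^2}{C_dt^2}\quad(i\notin J).$$
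Then $\Pr[|f|\ge t]\ge\exp(-C_dt^2/\delta)$.

Given $x\sim X^{\otimes n}$, draw independent signs $\epsilon_i$ with conditional means $x_i/M$. These signs are uniform, and $\mathbb E[x_i\mid\epsilon_i]=\epsilon_i/M$. So $f(\epsilon):=p(\epsilon/M)$ equals $\mathbb E[p(x)\mid\epsilon]$. Jensen's inequality gives $\mathbb Ep^{2k}\ge\mathbb Ef^{2k}$.

Put $\delta=\varepsilon^2M^{-2d}$ and $t=2M^d\sqrt s$. Let $J$ be the set of coordinates that violate the second condition. Then $|J|\le dC_dt^2/\delta^2=O(s)$, so at most $Cs^d\le T$ monomials lie inside $J$. If $\mathrm{tail}_T(p)\ge\varepsilon^2$, the first condition therefore holds, and $\mathbb Ep^{2k}\ge t^{2k}e^{-O(s)}$.

If $p$ is $s$-sparse, then $|p|\le t/2$. For a suitable $k=O(s)$, the values of $\mathbb Ep^{2k}$ in the two cases are separated by at least $1$. Lemma 7 proves Theorem 2(b). ∎

## 6 Polynomials with matching moments are hard to distinguish

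From now on, $\beta=(1-\varepsilon^2)/4$ and $T\ge s$.

**Definition (Matched pair).** Let $2\le K\le s$ and $\tau\ge1/s$. Two multilinear polynomials $p,q$ without constant terms form a *$(K,\tau)$-matched pair* if:

1. $p$ has at most $s/2$ monomials, and $q$ has $O(T)$.
2. $\mathrm{tail}_T(q)\ge1-\beta$ and $\|q\|^2\le1+2\beta$.
3. The first $K$ moments of $p$ and $q$ agree.
4. Each is a sum of *blocks* $b$ on disjoint variables, with $\|b\|_\infty^2\le\tau$ and $\sum_b\|b\|_\infty^2=O(1)$.

**Proposition 9.** If a $(K,\tau)$-matched pair of degree at most $d$ exists, then $\mathsf S_d(s,T)\ge ce^{cK}$. If also $\eta$ is Gaussian and $n\ge T^4$, then
$$\mathsf S_d(s,T,n)\ge c\min\{e^{cK},\ \tau^{-1}\log n\}.$$

*Proof.* **Step 1: The labels.** By Hoeffding's inequality, $\mathbb E|p|^K$ and $\mathbb E|q|^K$ are at most $(CK)^{K/2}$. Taylor's theorem then gives
$$|\mathbb Ee^{\mathrm itp}-\mathbb Ee^{\mathrm itq}|\le2^{-K}\qquad(|t|\le c\sqrt K).$$

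To suppress higher frequencies, let $W$ be a linear form in $\lfloor s/2\rfloor$ new variables, with independent coefficients uniform on $[0,\sqrt{\beta/s}]$. For one such coefficient $w$ and an independent copy $X'$ of $X$,
$$\mathbb E_w|\varphi(\mathrm iwt)|^2=\mathbb E\,\mathrm{sinc}\big(t\sqrt{\beta/s}\,(X-X')\big)\le1-c\min(t^2/s,1).$$
So the squared modulus of the characteristic function of $W$ has expectation at most $e^{-c\min(t^2,s)}$.

Let $\tilde p,\tilde q$ be $p+W$ and $q+W$, divided by their common norm. Then $\tilde p$ is $s$-sparse, and $\mathrm{tail}_T(\tilde q)\ge(1-\beta)/(1+3\beta)\ge\varepsilon^2$.

The density of $\eta$ lies in $L^2$. By Plancherel's theorem, for some choice of $W$ the densities of $\tilde p+\eta$ and $\tilde q+\eta$ are within $Ce^{-cK}$ in $L^2$. By Cauchy–Schwarz and Chebyshev, their $L^1$ distance is $O(\sqrt R\,e^{-cK}+R^{-2})$ for every $R\ge1$. So the two label distributions are within $Ce^{-c'K}$ in total variation.

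**Step 2: Hiding the variables.** Consider either polynomial. It uses $V=O(T)$ variables. Give each block $A=\lfloor n/V\rfloor$ candidate locations among the $n$ coordinates, with all locations disjoint. Place each block independently at a uniformly random one of its locations. We compare $m$ samples with the experiment in which the labels have the same distribution but are independent of the points.

First take a single block $b$. Let $f$ be the density of $\eta$, and $\bar f$ that of $b+\eta$. The likelihood ratio is $A^{-1}\sum_{a\le A}\ell_a$, where
$$\ell_a=\prod_{t\le m}\frac{f(y_t-b(x_{t,a}))}{\bar f(y_t)}$$
and $x_{t,a}$ is the part of sample $t$ at location $a$. In the independent experiment, the $\ell_a$ are i.i.d. with mean $1$ given the labels. For fixed $m$, the total variation distance therefore tends to $0$ as $n\to\infty$.

For Gaussian noise, let $b'$ be an independent copy of $b$. Jensen's inequality, applied to $1/\bar f$, gives
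$$\mathbb E\ell_1^2\le\big(\mathbb Ee^{(b-b')^2/\sigma^2}\big)^m\le e^{O(\tau m)}.$$
The distance is then at most $e^{O(\tau m)}/\sqrt A$.

Now replace the blocks one at a time by independent unobserved copies. Two consecutive hybrids arise from the two single-block experiments by the same randomized map, which draws the other coordinates and adds the other blocks. So the total distance is at most the sum of the single-block distances. It tends to $0$ as $n\to\infty$. For Gaussian noise and $n\ge T^4$, it is $O(e^{O(\tau m)}n^{-1/8})$.

A tester needs total variation distance at least $0.8$ between the two kinds of input. Steps 1 and 2 and the triangle inequality give both claims. ∎

## 7 Proof of Theorem 1(b): A matched pair of linear forms

Duality will give matching power sums with real multiplicities. To make the multiplicities integers, we use a classical fact from Markov's moment problem [KN77].

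**Lemma 10.** For every measurable $f:[0,a]\to[0,1]$ there is a nonzero polynomial $Q$ of degree at most $K$ such that $f$ and $\mathbf 1_{Q>0}$ have the same integrals against $1,x,\dots,x^{K-1}$ on $[0,a]$.

*Proof.* As $f$ varies, the vectors $(\int fx^k)_{0\le k\le K}$ form a compact convex set. Fix the first $K$ coordinates and let $f^*$ maximize the last. This gives a boundary point, so $f^*$ maximizes $\int Qf$ for some nonzero $Q$ of degree at most $K$. Hence $f^*=\mathbf 1_{Q>0}$ almost everywhere. ∎

**Proposition 11.** For $2\le K\le cs^{1/3}$ there are linear forms $p_1,q_1$ whose first $2K$ cumulants agree, such that:

- $p_1$ has at most $s/4$ terms, and $q_1$ has $O(T)$;
- all squared coefficients are $O(K^2/s)$;
- $\|q_1\|^2\le1+\beta$ and $\mathrm{tail}_T(q_1)\ge1-\beta$.

*Proof.* Put $s_0=\lfloor s/16\rfloor$, $S=\lceil T/\beta\rceil$, $b=82/\beta$, $x_0=b/s_0$ and $a=K^2x_0$.

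Let $R$ have degree less than $K$, with $|R|\le1$ on $[x_0,a]$. By Fact 4(ii) and (iii), $|R'|\le2e^3K^2/a$ on $[0,a]$. So $|R(1/S)-R(1/s_0)|\le41/b$. By duality and Carathéodory's theorem, there are at most $K+1$ points $x_j\in[x_0,a]$ and reals $c_j$ with $\sum|c_j|\le41/b$ such that
$$R(1/S)-R(1/s_0)=\sum_jc_jR(x_j)\qquad(\deg R<K).$$
With $\mu_j=c_j/x_j$, this says
$$S^{1-k}-s_0^{1-k}=\sum_j\mu_jx_j^k\qquad(1\le k\le K),\tag4$$
where $\sum|\mu_j|x_j\le\beta/2$ and $\sum|\mu_j|\le s_0/2$.

The right side of (4) equals $\int_0^akx^{k-1}F(x)\,dx$, where $F(x)=\sum_{j:x_j\ge x}\mu_j$. Apply Lemma 10 to $F-\lfloor F\rfloor$. It lets us replace $F$ by the integer step function $\lfloor F\rfloor+\mathbf 1_{Q>0}$ without changing these integrals.

Extend this step function by zero beyond $a$. The jump of $\lfloor F\rfloor$ at $x_j$ has size at most $|\mu_j|+1$, and the indicator has at most $K+1$ jumps in $(0,a]$. Integrating, the right side of (4) becomes $\sum n_jy_j^k$, with integers $n_j$ and points $y_j\in(0,a]$. If $c$ is small enough, then
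$$\sum|n_j|\le\frac{s_0}2+2K+2\le s_0,\qquad\sum|n_j|y_j\le\frac\beta2+(2K+2)a\le\beta.$$
The last inequality is where $K^3=O(s)$ is needed.

Let $u$ consist of $s_0$ copies of $1/s_0$, and $n_j$ copies of $y_j$ for each $n_j>0$. Let $u'$ consist of $S$ copies of $1/S$, and $|n_j|$ copies of $y_j$ for each $n_j<0$. Their first $K$ power sums agree.

Set $p_1=\sum_i\sqrt{u_i/2}\,(x_{2i-1}-x_{2i})$, and define $q_1$ from $u'$ in the same way. All odd cumulants vanish, and the even ones agree through order $2K$. The form $q_1$ has $2S$ coefficients with square $1/(2S)$, so $\mathrm{tail}_T(q_1)\ge1-T/(2S)\ge1-\beta$. ∎

With single terms as blocks, $(p_1,q_1)$ is a $(K,O(K^2/s))$-matched pair. Proposition 9 with $K=\lfloor cs^{1/3}\rfloor$ proves Theorem 1(b). ∎

## 8 Proof of Theorem 2(a): A matched pair of quadratics

In this section, a *quadratic* is a multilinear polynomial of degree at most two with no constant term. The main step is the following.

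**Proposition 12 (Absorbing a small error).** There is an integer $C_*=C_*(X)$ such that the following holds for all large $K$, with $L=\lceil\log_2K\rceil$. Let $F$ have real Taylor coefficients, be holomorphic near $\{|z|\le4\}$, and satisfy $|F|\le\exp(-L^{C_*})$ on that disc.

Then there are quadratics $p_2,q_2$ such that $\psi_{p_2}-\psi_{q_2}$ and $F$ have the same coefficients of $z^2,\dots,z^K$. Each is a sum of at most $KL^{C_*}$ blocks on disjoint variables. Each block has at most $L^{C_*}$ monomials and supremum norm at most $L^{C_*}$.

### 8.1 Adjustable pieces

Our blocks have the form $f_0(y)+xf_1(y)$, where $x$ is a single variable and $y$ is a list of other variables. Define the *profile* of such a polynomial by
$$G(z,v)=\log\mathbb E_y\exp\big(zf_0(y)+vf_1(y)\big).$$
Its moment generating function is $\mathbb E_xe^{G(z,xz)}$. Profiles add for polynomials that share $x$ and have disjoint $y$-variables. Let $\Delta=\{|z|\le10,\ |v|\le10M\}$.

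By Lemma 6(a), there is $g\ge2$ such that every $j\ge0$ admits $k\in(j,j+g]$ with $|\kappa_k(X)|\ge c^k$. Call a monomial $z^iv^j$ *admissible* if $i\ge g$, or if $j=0$ and $i\ge2$. For a family indexed by a parameter vector $\theta$, let $\partial_u$ be the derivative at $\theta=0$ in direction $u$.

**Lemma 13.** For every large integer $D$ there is a family of quadratics $e_\theta$ of the above form, affine in $\theta$, with $D^{O(1)}$ parameters and monomials, such that:

(a) For complex $\|\theta\|_\infty\le1$, we have $\|e_\theta\|_\infty\le2^{-D}$, and the profile $G_\theta$ is holomorphic and bounded by $2^{-D}$ on $\Delta$.

(b) For each admissible $z^iv^j$ with $i,j\le D$, there is a real $u$ with $\|u\|_\infty\le\exp(D^{O(1)})$ and $|\partial_uG-z^iv^j|\le2^{-D}$ on $\Delta$.

*Proof.* Fix such a monomial. Choose $k$ as above, taking $k=2$ if $j=0$. Put $h=k-j-1$ and $r=i-h\ge1$. Consider the path polynomial
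$$Q_t(y)=t_0y_0+t_1y_0y_1+\dots+t_{r-1}y_{r-2}y_{r-1}+t_ry_{r-1},$$
and let $G$ be the profile of $Q_t+xy_0$.

Expand $e^G$ modulo $t_1^2,\dots,t_r^2$. A nonempty proper subset of the last $r$ monomials leaves some $y_l$ with $l\ge1$ appearing exactly once, so it contributes zero. Hence
$$e^G\equiv\varphi(t_0z+v)+t_1\cdots t_r\,z^r\varphi'(t_0z+v).$$
The coefficient of $t_1\cdots t_r$ in $G$ is thus $z^r\psi'(t_0z+v)$.

Write $G=\sum G_{ab}z^av^b$. Then $G_{ij}$ is a polynomial in $t$ of degree $i$, in which $t_0^ht_1\cdots t_r$ has coefficient $\kappa_k(X)/(h!\,j!)$. Apply Fact 4(i) and Cauchy's estimate in each variable. They give $t\in[0,1]^{r+1}$ with $|G_{ij}|\ge\exp(-D^{O(1)})$. Fix this $t$. Since $|e^G-1|\le1/2$ for $|z|,|v|\le c/D$, we also have $|G_{ab}|\le(CD)^{a+b}$.

Let $m=i+j$. For each $\alpha,\alpha'\in\{1,\dots,m+1\}$, take a piece
$$(1+\theta_{\alpha\alpha'})\,\delta\,\big(\alpha Q_t(y)+\alpha'xy_0\big)$$
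on new $y$-variables. The derivative of its profile in its own parameter is
$$\sum_{a,b}(a+b)\,G_{ab}\,\delta^{a+b}\alpha^a(\alpha')^bz^av^b.$$

Lagrange interpolation gives weights $\omega_\alpha$ of size $\exp(D^{O(1)})$ with $\sum_\alpha\omega_\alpha\alpha^a=\mathbf 1_{a=i}$ for $0\le a\le m$. Choose weights $\omega'_{\alpha'}$ selecting $b=j$ in the same way. Combine the derivatives with coefficients $\omega_\alpha\omega'_{\alpha'}/(mG_{ij}\delta^m)$. The result is $z^iv^j$ plus terms with $a+b>m$. If $\delta\le D^{-3}$, these terms total at most $\delta\exp(D^{O(1)})$ on $\Delta$.

Let $e_\theta$ be the sum of all $O(D^4)$ pieces, over all admissible monomials with $i,j\le D$. Taking $\delta=\exp(-D^C)$ with $C$ large gives (a) and (b). ∎

### 8.2 Blocks with movable zeros

For $z_*\ne0$ and $|\zeta|=1$, let $\rho_{z_*,\zeta}$ be the rational function with Taylor series
$$\rho_{z_*,\zeta}(z)=\sum_{k\ge2}2\,\mathrm{Re}(\zeta z_*^{-k})\,z^k.$$
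Its only poles are at $z_*$ and $\bar z_*$, and they are simple. Up to scaling and a linear term, it is the first-order change in a cumulant generating function when that pair of zeros moves.

**Lemma 14.** There is an integer $C_1=C_1(X)$ such that the following holds for all large integers $L$ and all $D\ge L$, with $B=L^{C_1}$. Let $|\omega|=1$ and $|\mathrm{Im}\,\omega|\ge1/(2L)$.

There is a family of quadratics $b_\theta$, affine in $\theta$, with $D^{O(1)}$ parameters and monomials, and with $\|b_\theta\|_\infty\le B$ for complex $\|\theta\|_\infty\le1$. The functions $\Phi_\theta(z)=\mathbb Ee^{zb_\theta}$ satisfy:

(a) $\Phi_0$ has a zero within $3/L^2$ of $\omega$.

(b) For every zero $z_*$ of $\Phi_0$ with $|z_*|<5$ and every $|\zeta|=1$, there is a real $u$ with $\|u\|_\infty\le\exp(D^{O(1)})$ and
$$|\partial_u\Phi-\Phi_0\,\rho_{z_*,\zeta}|\le e^{14B}2^{-D}\qquad(|z|\le4).$$

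The bound $B$ does not depend on $D$. This will let us choose $D$ afterwards.

*Proof.* Fix a zero $\xi$ of $\varphi$. There are reals $a_1,a_2=O(L)$ such that $h(z)=a_1z+a_2z^2$ satisfies $h(\omega)=\xi$. Let $N$ be a large fixed power of $L$, and put
$$b_\theta=a_1x+\sum_{i=1}^N\big(N^{-1/3}+a_2N^{-2/3}x\big)y_i+e_\theta,$$
where $e_\theta$ is the family of Lemma 13, on new $y$-variables. Since $\psi'(w)=w+O(w^2)$ near $0$, the profile $H$ of $b_0$ satisfies
$$H(z,v)=N\psi(N^{-1/3}z)+a_1v+a_2zv+O(L^2N^{-1/3}+2^{-D})\quad\text{on }\Delta.\tag5$$
Once $N$ is fixed, choose $C_1$ so that $B$ bounds both $\|b_\theta\|_\infty$ and $\sup_\Delta|H|$.

For (a), factor $h(z)-\xi=(z-\omega)(a_2z+\xi/\omega)$. One of the circles about $\omega$ of radius $L^{-2}$ or $3L^{-2}$ stays at distance at least $L^{-2}$ from the root of the second factor, if it has one. On this circle,
$$|\xi|L^{-4}/3\le|h-\xi|=O(1/L).$$
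The zero $\xi$ has finite multiplicity, so $|\varphi(h)|\ge L^{-O(1)}$ on the circle. By (5), on the same circle,
$$\Phi_0(z)\,e^{-N\psi(N^{-1/3}z)}=\varphi(h(z))+O(L^2N^{-1/3}+2^{-L}).$$
If $N$ is a large enough power of $L$, Rouché's theorem gives (a).

For (b), first note that $|\Phi_0(z)-1|\le e^{B|z|}-1$. So every zero of $\Phi_0$ has modulus at least $1/(2B)$. Write $\rho_{z_*,\zeta}=\rho_{<g}+\rho_{\ge g}$, where $\rho_{<g}$ consists of the Taylor terms of degree less than $g$. Define
$$U(z,v)=\rho_{<g}(z)+\Phi_0(z)\,\rho_{\ge g}(z)\,e^{-H(z,v)}.$$
The zeros $z_*,\bar z_*$ of $\Phi_0$ cancel the poles, so $U$ is holomorphic on $\Delta$. Its Taylor series is real and contains only admissible monomials. By construction,
$$\mathbb E_x\big[e^{H(z,xz)}U(z,xz)\big]=\Phi_0(z)\,\rho_{z_*,\zeta}(z).$$

On $|z|=10$, both parts of $\rho_{z_*,\zeta}$ are $B^{O(1)}$, and $|\Phi_0|\le e^{10B}$. The maximum principle gives $|U|\le e^{12B}$ on $\Delta$.

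Truncate the series of $U$ at $i,j\le D$, and replace each monomial using Lemma 13(b). By Cauchy's estimates, this gives a real $u$ of the stated size with
$$|\partial_uG-U|\le5e^{12B}2^{-D}\qquad(|z|\le4,\ |v|\le4M).$$
Since $\partial_u\Phi(z)=\mathbb E_x[e^{H(z,xz)}\partial_uG(z,xz)]$, part (b) follows. ∎

### 8.3 Proof of Proposition 12

Apply Lemma 14 with $D=100BL$ to each of the points $\omega_j=\exp(\mathrm i\pi(2j-1)/(4L))$, for $1\le j\le4L$. Call the resulting families $b_{j,\theta}$ and $\Phi_{j,\theta}$. With the nodes $t_l$ of Fact 4(iv), put
$$p^{\theta}=\sum_{j=1}^{4L}\sum_{l=0}^{4K}t_l\,b_{j,\theta^{(j,l)}}.$$
Each summand has its own variables and its own parameters.

Let $\mathcal T(\theta)\in\mathbb R^{K-1}$ list the coefficients of $z^2,\dots,z^K$ in $\psi_{p^\theta}-\psi_{p^0}$, and let $\mathcal T'$ be its derivative at $0$. Identify $F$ with the same list of its coefficients. It suffices to solve $\mathcal T(\theta)=F$ with real $\|\theta\|_\infty\le1$. We then take $p_2=p^\theta$ and $q_2=p^0$.

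**Step 1: A norm adapted to the zeros.** To a real functional $\Lambda(f)=\sum_{k=2}^K\lambda_k[z^k]f$, associate the polynomial $P(w)=\sum_k\lambda_kw^k$. Define
$$\mathcal N(\Lambda)=\max|P(t/z_*)|,$$
where $t\in[0,1]$ and $z_*$ ranges over the zeros of all the $\Phi_{j,0}$ in $|z|<5$. This is a norm. Let $\|\cdot\|_*$ be the dual norm on $\mathbb R^{K-1}$.

By Lemma 14(a), the segments $[0,1/z_*]$ contain a star of radius $1/2$ with angles at most $\pi/L$. Lemma 5 gives
$$|P(w)|\le e^3\mathcal N(\Lambda)\qquad(|w|\le1/4).\tag6$$

By Jensen's formula, $\Phi_{j,0}$ has at most $15B$ zeros in $|z|<5$. Remove from $\{|z|<4\}$ the closed discs of radius $K^{-3}$ about them, and let $\Omega_j$ be the component containing $0$. We claim that for $f$ holomorphic near $\overline\Omega_j$ and $t\in[0,1]$,
$$|\Lambda(f(t\,\cdot))|\le50\,\mathcal N(\Lambda)\sup_{\Omega_j}|f|.\tag7$$

Indeed, the residue theorem gives
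$$\Lambda(f(t\,\cdot))=\frac1{2\pi\mathrm i}\int_{\partial\Omega_j}f(z)\,P(t/z)\,\frac{dz}z.$$
On the outer circle, use (6). On the small circle about $z_*$, the point $t/z$ is within $8B^2K^{-3}$ of the segment $[0,1/z_*]$, whose length is at least $1/5$. Fact 4(ii) then gives $|P(t/z)|\le e^3\mathcal N(\Lambda)$ there too. Since $\int_{\partial\Omega_j}|dz/z|\le4\pi$, the claim follows. Using only the outer circle, we also get
$$\|F\|_*\le e^3\sup_{|z|\le4}|F|.\tag8$$

We also need the lower bound
$$|\Phi_{j,0}|\ge e^{-50BL}\quad\text{on }\overline\Omega_j.\tag9$$
Divide $\Phi_{j,0}$ by its Blaschke product for the disc $|z|<5$. The quotient has no zeros there, is bounded by $e^{5B}$, and has modulus at least $1$ at the origin. By Harnack's inequality, its modulus is at least $e^{-40B}$ on $|z|\le4$. Each of the at most $15B$ Blaschke factors has modulus at least $K^{-3}/9$ on $\overline\Omega_j$. This proves (9).

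**Step 2: Solving the linearized equations.** Fix $\Lambda$. Choose $j,z_*,t$ attaining $\mathcal N(\Lambda)$, and choose $|\zeta|=1$ with $\zeta P(t/z_*)=\mathcal N(\Lambda)$. For $\rho=\rho_{z_*,\zeta}$ we then have $\Lambda(\rho(t\,\cdot))=2\mathcal N(\Lambda)$.

Take $u$ from Lemma 14(b), and put $f=\partial_u\Phi_j/\Phi_{j,0}$. By (9) and the choice of $D$, we have $|f-\rho|\le1/50$ on $\Omega_j$. So (7) gives $\Lambda(f(t\,\cdot))\ge\mathcal N(\Lambda)$.

The left side is a polynomial in $t$ of degree at most $K$. By Fact 4(iv), some node satisfies $|\Lambda(f(t_l\,\cdot))|\ge\mathcal N(\Lambda)/2$. The coefficient list of $f(t_l\,\cdot)$ is the image under $\mathcal T'$ of $u$, placed in position $(j,l)$. Therefore
$$\mathcal N(\Lambda)\le\exp(L^{O(1)})\max_{\|\theta\|_\infty\le1}|\Lambda(\mathcal T'\theta)|\qquad\text{for every }\Lambda.$$

By duality, every $v\in\mathbb R^{K-1}$ has a preimage under $\mathcal T'$ with supremum norm at most $\exp(L^{O(1)})\|v\|_*$. Let $\mathcal Sv$ be the preimage of least Euclidean norm, which is linear in $v$. There are only $KL^{O(1)}$ parameters, so
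$$\|\mathcal Sv\|_\infty\le E_1\|v\|_*,\qquad E_1=\exp(L^{O(1)}).\tag{10}$$

**Step 3: Solving the nonlinear equations.** Put $r_0=e^{-60BL}$. Consider one block, with complex parameters $\|\theta\|_\infty\le r_0$. The Schwarz lemma gives $|\Phi_{j,\theta}-\Phi_{j,0}|\le2e^{4B}r_0$ on $|z|\le4$. By (9), the function $\log(\Phi_{j,\theta}/\Phi_{j,0})$ is holomorphic near $\overline\Omega_j$ and bounded by $1$ on it.

By Cauchy's estimate in $\theta$, this function differs from its linear part by at most $2(\|\theta\|_\infty/r_0)^2$ when $\|\theta\|_\infty\le r_0/2$. Apply (7) and sum over the blocks. For real $\|\theta\|_\infty\le r_0/2$, we obtain
$$\|\mathcal T(\theta)-\mathcal T'\theta\|_*\le E_2\|\theta\|_\infty^2,\qquad E_2=\exp(L^{O(1)}).\tag{11}$$

Let $r=\min\{r_0/2,\ 1/(2E_1E_2)\}$. If $C_*$ is large enough, (8) gives $\|F\|_*\le r/(2E_1)$. By (10) and (11), the continuous map
$$\theta\longmapsto\mathcal S\big(F-\mathcal T(\theta)+\mathcal T'\theta\big)$$
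sends the cube $\|\theta\|_\infty\le r$ into itself. Brouwer's theorem gives a fixed point. Applying $\mathcal T'$ to the fixed-point equation yields $\mathcal T(\theta)=F$. Enlarging $C_*$ if necessary gives the size bounds. ∎

### 8.4 Putting everything together

Let $\ell=\lceil\log_2s\rceil$ and $k_0=\ell^{C_*+1}$. Take $p_1,q_1$ from Proposition 11, with $k_0$ in place of $K$. For a small constant $c$, put
$$Z=\frac{c\sqrt s}{k_0},\qquad K=\Big\lfloor\frac{\beta Z^2}{\ell^{3C_*}}\Big\rfloor,\qquad F(z)=\psi_{q_1}(Zz)-\psi_{p_1}(Zz).$$
Then $K=s/\log^{O(1)}s$ and $\lceil\log_2K\rceil\le\ell$.

The coefficients of $p_1,q_1$ are $O(k_0/\sqrt s)$, and $|\psi(w)|\le|w|^2$ near $0$. So for small $c$, the function $F$ is holomorphic and bounded by $s$ on $|z|\le8$. It vanishes to order at least $2k_0$ at the origin. Hence
$$|F(z)|\le s\,4^{-k_0}\le\exp(-\ell^{C_*})\qquad(|z|\le4).$$

Take $p_2,q_2$ from Proposition 12, on new variables, and set
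$$p=p_1+p_2/Z,\qquad q=q_1+q_2/Z.$$
Both have mean zero, and their cumulants of orders $2,\dots,K$ agree.

Each added part has at most $K\ell^{2C_*}\le s/4$ monomials. The squared supremum norms of its blocks are each at most $\ell^{2C_*}/Z^2$, and they sum to at most $K\ell^{3C_*}/Z^2\le\beta$. In particular, $\|q\|^2\le1+2\beta$ and $\mathrm{tail}_T(q)\ge1-\beta$.

So $(p,q)$ is a $(K,\tau)$-matched pair with
$$K=s/\log^{O(1)}s,\qquad\tau=(\log^{O(1)}s)/s.\tag{12}$$
Proposition 9 proves Theorem 2(a). ∎

## 9 Proof of Theorem 3: Finite dimension

For $d\ge2$, apply the second part of Proposition 9 to (12). For $d=1$, apply it to the pair of Proposition 11 with
$$K=\min\{\lfloor cs^{1/3}\rfloor,\ \lceil C\log(s\log n)\rceil\},\qquad\tau=O(K^2/s).$$

For the upper bound, let $(x,y)$ be a sample. The statistic $y\prod_{i\in S}x_i$ has variance $O(1)$, and its mean is the coefficient of $\prod_{i\in S}x_i$ in $p$. With medians of means, $O(s\log n)$ samples estimate all $O(n^d)$ coefficients within $\varepsilon^2/(10\sqrt s)$.

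This gives the Euclidean norm of the $s$ largest coefficients within $\varepsilon^2/10$. Lemma 7 gives $\|p\|^2$ within $\varepsilon^2/10$ from $O(1)$ further samples. Together these determine $\mathrm{tail}_s(p)$ with error less than $\varepsilon^2/2$. ∎

## References

[ABJS26] V. Arora, A. Bhattacharyya, P. George John, S. Sen. Testing sparse functions over the reals. arXiv:2603.28061.

[BCW22] A. Bakshi, K. Clarkson, D. Woodruff. Low-rank approximation with $1/\epsilon^{1/3}$ matrix-vector products. STOC 2022.

[BDNSW25] Y. Bao, A. De, S. Nadimpalli, R. A. Servedio, N. White. Testing noisy low-degree polynomials for sparsity. arXiv:2511.07835.

[BE95] P. Borwein, T. Erdélyi. *Polynomials and Polynomial Inequalities.* Springer, 1995.

[BJMMR24] R. Bhattacharjee, R. Jayaram, C. Musco, C. Musco, A. Ray. Improved spectral density estimation via explicit and implicit deflation. arXiv:2410.21690.

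[CDS20] X. Chen, A. De, R. A. Servedio. Testing noisy linear functions for sparsity. STOC 2020. arXiv:1911.00911.

[CV21] A. Carpentier, N. Verzelen. Optimal sparsity testing in linear regression model. *Bernoulli* 27, 2021. arXiv:1901.08802.

[DFKO07] I. Dinur, E. Friedgut, G. Kindler, R. O'Donnell. On the Fourier tails of bounded functions over the discrete cube. *Israel J. Math.* 160, 2007.

[FY13] O. Friedland, Y. Yomdin. An observation on the Turán–Nazarov inequality. *Studia Math.* 218, 2013.

[KN77] M. G. Krein, A. A. Nudel'man. *The Markov Moment Problem and Extremal Problems.* AMS, 1977.

[KV17] W. Kong, G. Valiant. Spectrum estimation from samples. *Ann. Statist.* 45, 2017.

[O'D14] R. O'Donnell. *Analysis of Boolean Functions.* Cambridge University Press, 2014.

[WY19] Y. Wu, P. Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. *Ann. Statist.* 47, 2019.
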